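\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tits}{\angle_{\mathrm{Tits}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Cut Spheres in the Generalized Croke-Kleiner Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Extending an example of C. Croke and B. Kleiner, C. Mooney found a large family of
CAT(0) groups which have more than one visual boundary. This article gives a short
proof of his theorem. We tell two boundaries apart by looking at the spheres of a
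certain dimension which cut them into infinitely many components. In one boundary
the diameters of these spheres tend to zero, and in the other they do not.
\end{abstract}
\maketitle

\section{Introduction}

An action of a group on a metric space is \textit{geometric} if it is isometric,
proper, and cocompact, and a \textit{CAT(0) group} is a group $G$ with a geometric
action on a proper CAT(0) space $X$. The asymptotic classes of geodesic rays in $X$
form a compact metrizable space $\partial X$, called a \textit{boundary} of $G$
(see \cite[Ch II.8]{BH}). One says that $G$ is \textit{rigid} if all of its
boundaries are homeomorphic.

Word hyperbolic CAT(0) groups are rigid, and P.L. Bowers and K. Ruane showed that
their products with free abelian groups are too (\cite{BR}). The first non-rigid
group was found by C. Croke and B. Kleiner (\cite{CK}), and J. Wilson later obtained
uncountably many boundaries for it (\cite{Wi}). C. Mooney gave further examples, first
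among knot groups (\cite{MoKnot}) and then with boundaries of arbitrarily high
dimension (\cite{Mo}). Our purpose is to give a simpler proof of the main theorem of
\cite{Mo}.

\begin{Thm1}
For all infinite CAT(0) groups $\Gamma_-,\Gamma_+$ and all integers $m,n\ge 1$, the group
\[
 G=\bigl(\Gamma_-\times\Z^m\bigr)\ast_{\Z^m}\bigl(\Z^m\times\Z^n\bigr)
   \ast_{\Z^n}\bigl(\Z^n\times\Gamma_+\bigr)
\]
is CAT(0) and is not rigid.
\end{Thm1}

The Croke-Kleiner group is the case $\Gamma_\pm=\Z$, $m=n=1$, and the proof given here
covers it along with the others. We use no result from \cite{CK} or \cite{Mo}, only the
textbook facts listed in Section \ref{sec:facts}. The groups $\Gamma_\pm$ may have
torsion, and geodesics in the spaces on which they act need not be extendable.
Since the statement is symmetric, \textit{we assume throughout that $m\le n$}.

\section{The Original Argument and Its Replacement}

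In both \cite{CK} and \cite{Mo}, the group acts on a family of spaces $X_\theta$,
$0<\theta\le\pi/2$, where $\theta$ is the angle between the flats spanned by $\Z^m$
and $\Z^n$. The boundaries of the translates of these flats are spheres of
\textit{poles}. The difficulty is to see the angle in the topology of
$\partial X_\theta$. For this one covers $X_\theta$ by blocks, assigns itineraries to
rays, and analyzes local path components of the boundary; in \cite{Mo} one also computes
local homology. One then recognizes in turn the union of the block boundaries (by means
of ``safe paths''), the poles, the individual block boundaries, and their longitudes.
The final invariant, Mooney's \textit{watermark}, is the part of a longitude on which
poles of neighboring blocks accumulate. M. Ben-Zvi and R. Kropholler follow the same
plan for products of the Croke-Kleiner group with free abelian groups (\cite{BK}).

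We keep these spaces, apart from a small change in the gluing, and we keep the idea of
varying $\theta$. In place of the analysis just described we use the following two notions.

\begin{defn}
A \emph{cut sphere} of $\partial X_\theta$ is a subspace homeomorphic to $S^{m-1}$ whose
complement has infinitely many connected components. A set of subsets of a compact metric
space is a \emph{null family} if, for every $\epsilon>0$, only finitely many of its members
have diameter greater than $\epsilon$.
\end{defn}

Both notions are preserved by homeomorphisms, so Theorem 1 will follow from the next two
statements. The space $X_\theta$ and its pole spheres are defined in Section
\ref{sec:construction}.

\begin{ThmA}
The cut spheres of $\partial X_\theta$ are exactly the pole spheres of dimension $m-1$.
\end{ThmA}

\begin{ThmB}
The pole spheres of dimension $m-1$ form a null family in $\partial X_\theta$ iff
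$\theta=\pi/2$.
\end{ThmB}

Several ingredients have appeared before. It is well known that a splitting of a group
gives rise to separating subsets of its boundary; see \cite[Sec 3]{BK}. P. Papasoglu and
E. Swenson showed that cut pairs detect splittings over two-ended groups (\cite{PS}), and
K. Schreve and E. Stark used pairs of poles as cut pairs in examples close to that of Croke
and Kleiner (\cite[Sec 3]{SS}). Null families of spheres occur in the work of C. Hruska and
K. Ruane on isolated flats (\cite{HR}). The ``only if'' half of Theorem B rests on the
observation from \cite{CK} that poles of neighboring blocks lie at Tits distance $\theta$.
To our knowledge, the use of nullity of the cut spheres to distinguish the boundaries is new.

\section{Some Standard Facts}
\label{sec:facts}

Let $X$ be a proper CAT(0) space with basepoint $o$, and let $c_\xi$ denote the unit speed
ray from $o$ to $\xi\in\partial X$. The topology of $\partial X$ is that of pointwise
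convergence of these rays, and we measure diameters in the compatible metric
\[
 \rho(\xi,\eta)=\sum_{k\ge 1}2^{-k}\min\bigl\{1,\,d\bigl(c_\xi(k),c_\eta(k)\bigr)\bigr\}.
\]
If $A\subset X$ is closed and convex, then $\partial A$ is a closed subspace of $\partial X$,
and the ray from a point of $A$ to a point of $\partial A$ lies in $A$. Local geodesics in $X$
are geodesics. The Alexandrov angle $\angle_o$ satisfies the triangle inequality and
\begin{equation}
\label{eq:angle}
 d\bigl(c_\xi(1),c_\eta(1)\bigr)\ge 2\sin\bigl(\tfrac12\angle_o(\xi,\eta)\bigr).
\end{equation}
The Tits angle $\Tits=\sup_{p\in X}\angle_p$ is invariant under isometries, and on the boundary
of a flat it is the Euclidean angle. All of this is in \cite[Ch I.1, II.1, II.8, II.9]{BH}.
We also need a gluing theorem and two classical properties of spheres.

\begin{fact}[{\cite[Thm II.11.18]{BH} and its proof}]
\label{fact:gluing}
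Let $G_1$, $G_2$, $H$ act geometrically on proper CAT(0) spaces $X_1$, $X_2$, $Y$, and suppose
we are given monomorphisms $H\to G_i$ and equivariant isometric embeddings $Y\to X_i$. Take a
copy of $X_1$ or $X_2$ for each vertex of the Bass-Serre tree of $G_1\ast_HG_2$, and for each
edge attach a copy of $Y\times[0,1]$ by the corresponding translates of the embeddings. The
result is a proper CAT(0) space on which $G_1\ast_HG_2$ acts geometrically, and all of these
copies are isometrically embedded in it.
\end{fact}

\begin{fact}[{\cite[Thms IV.3, IV.4 and their corollaries]{HW}}]
\label{fact:dimension}
Suppose $D\subset S^N$ is homeomorphic to a subset of $S^k$, so that $\dim D\le k$.
If $k\le N-1$, then $S^N-D$ is dense in $S^N$. If $k\le N-2$, then $S^N-D$ is connected.
\end{fact}

\begin{fact}[Borsuk-Ulam, {\cite[Co 2B.7]{Ha}}]
\label{fact:BU}
The sphere $S^k$ does not embed in $\R^k$. Hence no proper subset of $S^k$ is homeomorphic
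to a sphere of dimension at least $k$.
\end{fact}

\section{The Generalized Croke-Kleiner Construction}
\label{sec:construction}

Fix $0<\theta\le\pi/2$. In $E=\R^{m+n}$, with orthonormal basis $e_1,\dots,e_{m+n}$, put
$v=(\cos\theta)e_1+(\sin\theta)e_{m+n}$, and realize $\Z^m$ and $\Z^n$ as the translation groups
\[
 \Lambda_-=\langle e_1,\dots,e_m\rangle,\qquad
 \Lambda_+=\langle e_{m+1},\dots,e_{m+n-1},v\rangle.
\]
Their linear spans $E_-$ and $E_+$ are complementary, and are orthogonal when $\theta=\pi/2$.
Let $\Gamma_\pm$ act geometrically on a proper CAT(0) space $K_\pm$, and pick $k_\pm\in K_\pm$.
Then $\Lambda_-\times\Lambda_+$ acts geometrically on $E$, and $\Gamma_\pm\times\Lambda_\pm$
acts geometrically on $C_\pm=K_\pm\times E_\pm$. Join $E$ to $C_\pm$ by
$\Sigma_\pm=E_\pm\times[0,1]$, identifying $(x,0)$ with $x\in E$ and $(x,1)$ with
$(k_\pm,x)\in C_\pm$. Applying Fact \ref{fact:gluing} once for each sign gives a proper CAT(0)
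space $X=X_\theta$ on which $G$ acts geometrically.

We call the $G$-translates of $E$ \textit{walls}, those of $C_\pm$ \textit{chambers}, and those
of $\Sigma_\pm$ \textit{strips}. The walls and chambers are the vertices, and the strips are the
edges, of the Bass-Serre tree $T$ of the given splitting of $G$. In particular, the stabilizers
of $E$, $C_\pm$, and $\Sigma_\pm$ are $\Lambda_-\times\Lambda_+$, $\Gamma_\pm\times\Lambda_\pm$,
and $\Lambda_\pm$. Since $G$ acts properly and the stabilizer of $E$ is cocompact on $E$, a
bounded subset of $X$ meets only finitely many walls.

The strip $g\Sigma_\pm$ meets the wall $gE$ in the flat $gE_\pm$, which we call its
\textit{seam}. The seams in $E$ are the lattice translates of $E_-$ and $E_+$, so their union is
a closed proper subset of $E$. We choose the basepoint $o\in E$ outside this union. A path can
leave $E$ only through a seam, so $E$ is a neighborhood of $o$ in $X$.

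\subsection{Walls and Poles}
The boundary of a wall $W=gE$ is an $(m+n-1)$-sphere. It contains the two disjoint spheres
\[
 P_-(W)=\partial(gE_-)\approx S^{m-1},\qquad P_+(W)=\partial(gE_+)\approx S^{n-1},
\]
which do not depend on the choice of $g$ because the stabilizer of $E$ acts on it by
translations. These are the \textit{pole spheres}. We abbreviate $P_\pm(E)$ to $P_\pm$.

\begin{lemma}
\label{le:shared}
The group $\Gamma_\pm$ fixes $P_\pm$ pointwise. If two walls $W$ and $W'$ are adjacent in $T$ to
the same translate of $C_\pm$, then $P_\pm(W)=P_\pm(W')$.
\end{lemma}

\begin{proof}
An element $\gamma\in\Gamma_\pm$ moves each point of $E_\pm$ by at most $2+d(k_\pm,\gamma k_\pm)$,
which gives the first statement. The second follows, since the walls adjacent to $C_\pm$ are the
$\gamma E$ with $\gamma\in\Gamma_\pm$.
\end{proof}

The next lemma is proved by extending geodesics, as is done for blocks in \cite[Sec 3]{Mo}.

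\begin{lemma}
\label{le:dense}
The union of the boundaries of all walls is dense in $\partial X$.
\end{lemma}

\begin{proof}
Let $\zeta\in\partial X$. By cocompactness there are $g_i\in G$ with $d(g_io,c_\zeta(i))$ bounded,
and then the segments $[o,g_io]$ converge to $c_\zeta$. The wall $g_iE$ is a neighborhood of $g_io$,
so $[o,g_io]$ ends with a straight segment in this wall. Prolonging that segment inside the wall
gives a local geodesic, hence a geodesic ray from $o$. The endpoints of these rays lie in wall
boundaries and converge to $\zeta$.
\end{proof}

Let $\Sigma$ be a strip, with seam $F$ in the wall $W$. Deleting the edge $\Sigma$ divides $T$ into
two subtrees. Let $A$ be the union of the walls, chambers, and strips of the subtree containing $W$,
and let $B$ be the union of all the others, including $\Sigma$. We call $A$ and $B$ the \textit{sides}
of $F$. They are closed sets with $A\cup B=X$ and $A\cap B=F$, so every path from one to the other
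meets $F$. Since $F$ is convex, it follows that $A$ and $B$ are convex.

\begin{lemma}
\label{le:sides}
We have $\partial A\cup\partial B=\partial X$ and $\partial A\cap\partial B=\partial F$.
\end{lemma}

\begin{proof}
Represent boundary points by rays from a point of $F$. Such a ray cannot return to $F$ after leaving
it, so it lies in $A$ or in $B$. If its endpoint is in $\partial A\cap\partial B$, then by convexity
it lies in $A\cap B=F$.
\end{proof}

\begin{corollary}
\label{co:sides}
\hspace{0cm}
\begin{enumerate}
\item If $W$ and $W'$ are distinct walls, then $\partial W\cap\partial W'$ is contained in a pole sphere.
\item For each sign, $\partial X-P_\pm$ has an open and closed subset $U_\pm$ which contains $P_\mp$ and
whose translates $\gamma U_\pm$, $\gamma\in\Gamma_\pm$, are pairwise disjoint.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{le:sides} to a strip on the path in $T$ from $W$ to $W'$.
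For (2), apply it to $\Sigma_\pm$, and set
\[
 U_\pm=\partial A-P_\pm=\partial X-\partial B.
\]
The first expression shows that $U_\pm$ is closed in $\partial X-P_\pm$ and contains $P_\mp$, and the
second shows that it is open. A nontrivial $\gamma\in\Gamma_\pm$ fixes the vertex $C_\pm$ of $T$ and
moves the edge $\Sigma_\pm$, so $\gamma A\subset B$. Thus $\gamma U_\pm$ lies in $\partial B$ and
misses $U_\pm$.
\end{proof}

\subsection{Cut Spheres}
An $(m-1)$-sphere is too small to separate the boundary of a wall, except when $m=n=1$. So in order to
cut $\partial X$ into many pieces, it has to contain a pole sphere along which wall boundaries meet.

\begin{proof}[Proof of Theorem A]
Since $\Gamma_\pm$ is infinite and preserves $P_\pm$, Corollary \ref{co:sides}(2) provides infinitely
many disjoint nonempty open and closed subsets of $\partial X-P_\pm$. Translating by $G$, we see that
every pole sphere of dimension $m-1$ is a cut sphere.

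Now let $S\subset\partial X$ be an $(m-1)$-sphere which is not a pole sphere. We show that $\partial X-S$
has at most two components. Since $m\le n$, Fact \ref{fact:BU} tells us that $S$ does not contain any
pole sphere.

\begin{claim}
There is a wall $W_0$ such that $\partial W_0-S$ has at most two components and $\partial W-S$ is
connected for every wall $W\neq W_0$.
\end{claim}

If $n\ge 2$, then $\partial W-S$ is connected for every wall $W$ by Fact \ref{fact:dimension}, with
$N=m+n-1$ and $k=m-1$. Otherwise $m=n=1$. Then $S$ is a pair of points and $\partial W$ is a circle, so
$\partial W-S$ is connected unless $S\subset\partial W$. If this happened for two walls, then by Corollary
\ref{co:sides}(1) $S$ would be contained in a pole sphere, and hence equal to it, as both have two points.
This proves the claim.

Given a wall $W\ne W_0$, let $W_0,W_1,\dots,W_r=W$ be the walls on the path in $T$ from $W_0$ to $W$. By
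Lemma \ref{le:shared}, $\partial W_{i-1}\cap\partial W_i$ contains a pole sphere, and therefore a point
outside $S$. It follows that $\bigcup_{i=1}^r(\partial W_i-S)$ is connected and meets $\partial W_0-S$. Hence
\[
 Z=\bigcup_{\textrm{walls }W}(\partial W-S)
\]
has at most two components. Each $\partial W-S$ is dense in $\partial W$ by Fact \ref{fact:dimension}, so
$Z$ is dense in $\partial X$ by Lemma \ref{le:dense}. Thus $\partial X-S$ is the union of the relative
closures of at most two connected sets, and $S$ is not a cut sphere.
\end{proof}

\subsection{Diameters of Pole Spheres}
So far the value of $\theta$ has played no role. It enters when we look at a pole sphere from the basepoint.

\begin{proof}[Proof of Theorem B]
Suppose first that $\theta=\pi/2$.

\begin{claim}
Every pole sphere $P$ is a pole sphere of some wall $W$ such that the rays $c_\xi$, $\xi\in P$, all agree up
to time $d(o,W)$.
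\end{claim}

Say $P$ is a translate of $P_-$; the other sign is treated in the same way. Among the walls $W$ with
$P_-(W)=P$, take one closest to $E$ in $T$. If $W=E$ there is nothing to prove. Otherwise the path in $T$ from
$E$ to $W$ ends with a wall $W'$, a chamber $C$, and then $W$. By the choice of $W$ we have $P_-(W')\ne P$, so
by Lemma \ref{le:shared}, $C$ is a translate of $C_+$. The strip from $C$ to $W$ therefore has seam $F=gE_+$,
where $W=gE$ and $P=\partial(gE_-)$. Note that $o$ and $W$ lie on opposite sides of $F$.

Let $p$ be the point of $F$ nearest to $o$. For $\xi\in P$, let $c$ be the ray in $W$ from $p$ to $\xi$. Since
$E_-\perp E_+$, this ray is perpendicular to $F$, so $d(c(t),F)=t$. The geodesic from $o$ to $c(t)$ meets $F$
at some point $q$, and so
\[
 d\bigl(o,c(t)\bigr)=d(o,q)+d\bigl(q,c(t)\bigr)\ge d(o,p)+t.
\]
Hence $[o,p]$ followed by $c$ is a geodesic ray, namely $c_\xi$. The point $p$ lies in $W$ and does not depend
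on $\xi$, which proves the claim.

If $d(o,W)\ge k$ for an integer $k$, the claim gives $\diam P\le 2^{-k}$. Only finitely many walls satisfy
$d(o,W)<k$, and each has two pole spheres. So the pole spheres form a null family.

Now suppose that $\theta<\pi/2$. Let $\xi,\xi'\in P_-$ be the points at infinity of $E$ in the directions
$e_1,-e_1$, and let $\eta,\eta'\in P_+$ be those in the directions $v,-v$. Every $\gamma\in\Gamma_+$ fixes
$\eta$ and $\eta'$, so
\[
 \angle_o(\gamma\xi,\eta)\le\Tits(\gamma\xi,\gamma\eta)=\Tits(\xi,\eta)=\theta,
\]
and likewise $\angle_o(\gamma\xi',\eta')\le\theta$. Since $o\in E$, we have $\angle_o(\eta,\eta')=\pi$, and the
triangle inequality gives $\angle_o(\gamma\xi,\gamma\xi')\ge\pi-2\theta$. By \eqref{eq:angle},
\[
 \diam\gamma P_-\ge\rho(\gamma\xi,\gamma\xi')\ge\tfrac12\min\{1,2\cos\theta\}>0.
\]
The spheres $\gamma P_-\subset\gamma U_+$ are pairwise disjoint by Corollary \ref{co:sides}(2), and $\Gamma_+$
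is infinite. So the pole spheres of dimension $m-1$ do not form a null family.
\end{proof}

\section{The Proof of Theorem 1}

Fix any $0<\theta<\pi/2$. The group $G$ acts geometrically on the CAT(0) spaces $X_{\pi/2}$ and $X_\theta$.
By Theorems A and B, the cut spheres form a null family in $\partial X_{\pi/2}$ but not in $\partial X_\theta$.
A homeomorphism $\partial X_{\pi/2}\to\partial X_\theta$ would carry the first family onto the second. By
compactness it would also be uniformly continuous, and so it would take null families to null families.
Hence no such homeomorphism exists, and $G$ is not rigid. \qed

\begin{remark}
It is enough for $\Gamma_-$ and $\Gamma_+$ to be nontrivial. We used their infinitude only to obtain infinitely
many elements of $G$ which fix $P_\pm$ pointwise and carry $U_\pm$ to pairwise disjoint sets. Given one nontrivial
$\gamma\in\Gamma_\pm$, the elements $\lambda\gamma$ with $\lambda\in\Lambda_\mp$ serve equally well. Indeed, they
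fix $P_\pm$ pointwise, and in the notation of the proof of Corollary \ref{co:sides}(2) we have
$\lambda\gamma U_\pm\subset\lambda(\partial B-P_\pm)$. The latter sets are pairwise disjoint by Lemma
\ref{le:sides}, because $\lambda B\subset A$ for every nontrivial $\lambda\in\Lambda_\mp$.
\end{remark}

\end{document}
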